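\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}

\title{A Short Proof of the Rectangle Coincidence Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}

\begin{document}

\maketitle
\begin{abstract}
We give a short, self-contained proof of Schwartz's inequality, which bounds the number of congruences among the rectangles inscribed in a polygon from below by the number of diameters of the polygon. The proof applies directly to every polygon, with no generic case and no passage to a limit. An open set of quadrilaterals shows that the bound is sharp.
\end{abstract}

\section{Introduction}

A rectangle is {\it inscribed\/} in a Jordan loop if its four vertices lie on the loop. Interest in such rectangles goes back to Toeplitz, who asked in 1911 whether one of them is always a square. The survey [{\bf M}] tells this story, including Vaughan's proof that some inscribed rectangle always exists. Greene and Lobb [{\bf GL}] showed that a smooth loop has inscribed rectangles of all aspect ratios. This note concerns a theorem of Schwartz [{\bf S1}], [{\bf S2}], which says that a polygon with many extremal chords must have many congruent inscribed rectangles.

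Let $P$ be an embedded polygon, regarded as a curve. We do not count points of angle $\pi$ as vertices. Rectangles are nondegenerate and unlabeled unless we say otherwise. Define
$$m(P)=\sum (n-1),$$
where the sum runs over the congruence classes of inscribed rectangles and $n$ is the number of inscribed rectangles in the class. The value $\infty$ is allowed. An inscribed rectangle is {\it graceful\/} if $P$ visits its vertices in their cyclic order, in either direction. Using only graceful rectangles in the sum gives a number $m_+(P)\le m(P)$.

A chord $d$ is a {\it diameter\/} if, near each endpoint of $d$, the polygon stays weakly on one side of the perpendicular to $d$ there. Draw $d$ vertically. Its endpoints cut $P$ into two arcs, and at each endpoint one arc leaves to the left of the other. We call $d$
\begin{itemize}
\item {\it positive\/} if the same arc is on the left at both endpoints;
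\item {\it stable\/} if at least one endpoint is a vertex, and no edge issuing from such a vertex is perpendicular to $d$;
\item {\it tricky\/} if both endpoints are vertices and $d$ is not stable.
\end{itemize}
These notions come from [{\bf S1}]. Let $\Delta^s$, $\Delta_+$ and $\Delta_+^s$ count the stable, the positive, and the positive stable diameters respectively.

\begin{theorem}
\label{main}
Every polygon satisfies $m\ge \frac12\Delta^s-1$ and $m_+\ge\frac12\Delta^s_+-1$.
\end{theorem}

\begin{corollary}
\label{cor}
A polygon without tricky diameters satisfies $m_+\ge\frac12\Delta_+-1$.
\end{corollary}

The results of [{\bf S1}] are phrased in terms of a labeled count $M$. Theorem 1.4 there says that $M\ge 2(\Delta_+-2)$ for generic polygons, and Theorem 1.5 says that $M\ge\frac1{16}(\Delta_+-2)$ when there are no tricky diameters. The proof of the former counts each coincidence once for each of its four labelings, so that $M=4m$. With this convention, Corollary \ref{cor} gives the stronger conclusion under the weaker hypothesis. The later version [{\bf S2}] states the inequality with the constants of Theorem \ref{main}.

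A word of caution is needed about normalization. Read literally, the definition of $M$ in [{\bf S1}] counts a coincidence only twice, or once for squares. On that reading Corollary \ref{cor} still gives Theorem 1.5, with $\frac12$ in place of $\frac1{16}$, but Theorem 1.4 is false. We show this in \S\ref{example}, with an open set of quadrilaterals for which Theorem \ref{main} is an equality.

The argument in [{\bf S1}] starts from a transversality theorem [{\bf S3}], according to which the rectangles in a generic polygon form a $1$-manifold whose arcs pair up the diameters. It reaches other polygons by approximation. This requires tracking the diameters, controlling the limits of the arcs, bounding valences, and splicing. We need none of these steps. A degree computation shows that the rectangles issuing from a stable diameter are connected to some other degenerate rectangle. This weak statement is enough, because our way of counting is unaffected by branching.

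The integral formula of \S 2 and its use to force coincidences are due to Schwartz [{\bf S1}], and a similar invariant for squares appears in Tao's paper [{\bf Ta}]. We give a three-line derivation of the underlying identity. The observation that the rectangles lie on conics is also in [{\bf S1}]. The equations in \S 3 are Vaughan's, and the degree argument follows the pattern of Rabinowitz's global bifurcation theorem [{\bf R}]. Our contribution is the use of that argument here, the count in \S\ref{count}, and the example. The only outside tools are Green's theorem, the implicit function theorem and the Brouwer degree.

\section{The Area of a Shape Curve}

\subsection{The Identity}

We identify the plane with $\C$. A {\it labeled\/} rectangle is a list $(p_1,p_2,p_3,p_4)$ of its vertices in counterclockwise order. Its {\it shape\/} is
$$Z=X+iY,\qquad X=|p_2-p_1|,\quad Y=|p_3-p_2|.$$
For a moving point $q$ put $\lambda(q)=\frac12\,{\rm Im}(\bar q\,dq)$. This form vanishes along the coordinate axes. By Green's theorem, its integral around a counterclockwise rectifiable Jordan curve is the enclosed area, which is positive.

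For any moving rectangle,
\begin{equation}
\label{identity}
\lambda(p_1)-\lambda(p_2)+\lambda(p_3)-\lambda(p_4)=\lambda(Z).
\end{equation}
Indeed, if $o$ is the center and $u=(p_2-p_1)/X$, then $p_3,p_1=o\pm uZ/2$ and $p_2,p_4=o\pm u\bar Z/2$. So the left side is $\frac12(\lambda(uZ)-\lambda(u\bar Z))$. Now use $\lambda(uZ)=|Z|^2\lambda(u)+\lambda(Z)$ and $\lambda(u\bar Z)=|Z|^2\lambda(u)-\lambda(Z)$.

\subsection{Loops and Arcs}

We consider piecewise smooth paths of labeled inscribed rectangles, and we assume that the underlying paths of unlabeled rectangles are embedded. A {\it loop\/} is such a path which closes up, labels included. A {\it proper arc\/} is one whose rectangles collapse, at each end, to a chord of positive length. The shape curve of a proper arc lies in the open first quadrant, except for its two endpoints, which lie on the positive coordinate axes. The arc is {\it null\/} if they lie on the same axis and {\it hyperbolic\/} otherwise.

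\begin{lemma}
\label{area}
The integral $\int\lambda(Z)$ is $0$ for a loop or a null arc. For a hyperbolic arc it is $\pm{\rm area}(P)$.
\end{lemma}

\startproof
Let $\gamma:\R\to P$ go once around $P$ in each unit of time, and put $f(s)=\int_0^s\lambda(\gamma)$. Then $f(s+1)-f(s)=\pm{\rm area}(P)$. Write $p_j=\gamma(s_j)$ with $s_j$ continuous. By Equation \ref{identity}, our integral is the change in
$$I=f(s_1)-f(s_2)+f(s_3)-f(s_4).$$
The vertices of a rectangle are distinct, so no difference $s_j-s_k$ passes through an integer. Around a loop, therefore, all the $s_j$ change by the same integer, and $I$ returns to its initial value.

For an arc we may assume $X=0$ at the start, since relabeling affects only the sign of the integral. Choose the direction of $\gamma$ and the lifts so that $s_1=s_2<s_3=s_4<s_1+1$ at the start and $s_1<s_2$ just afterwards. Then $I=0$ at the start, and in the interior of the arc
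$$s_1<s_2<s_j<s_1+1,\qquad j=3,4.$$
If the arc finishes with $p_1=p_2\ne p_3=p_4$, these inequalities force $s_1=s_2$ and $s_3=s_4$ there, so $I=0$. If it finishes with $p_2=p_3\ne p_4=p_1$, they force $s_3=s_2$ and $s_4=s_1+1$, so $I=\pm{\rm area}(P)$.
\endproof

\begin{lemma}
\label{pair}
Each of the following contains two distinct congruent rectangles: a loop, a null arc, and the union of two proper arcs having no unlabeled rectangle in common.
\end{lemma}

\startproof
Otherwise the shape curves involved have no crossings or self-crossings in the open quadrant. The shape curve of a loop is then a Jordan curve. So is that of a null arc, once we close it up along the axis. In both cases Lemma \ref{area} says that the enclosed area is $0$, which is absurd.

In the third case it follows that both arcs are hyperbolic. Orient both shape curves from the real axis to the imaginary axis. Closing either one along the axes, through the origin, gives a counterclockwise Jordan curve. Hence both integrals equal $+{\rm area}(P)$. Now follow one shape curve forwards and the other backwards, connecting them by a segment (possibly a point) on each axis. This is again a Jordan curve enclosing area $0$.
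\endproof

\section{The Inequality}

We prove both halves of Theorem \ref{main} at once. For the first half, $G$ is the space of all inscribed rectangles. For the second, $G$ is the open and closed subspace of graceful ones, $m$ stands for $m_+$, and all diameters are taken to be positive. Let $\widetilde G\subset P^4$ be the corresponding space of labeled rectangles, a $4$-fold cover of $G$. We may assume that $m<\infty$.

Define $\Phi=(F,h):P^4\to\R^3\times\R$ by
\begin{align*}
F&=\big(p_1-p_2+p_3-p_4,\ |p_3-p_1|^2-|p_4-p_2|^2\big),\\
h&=\tfrac12\,{\rm Im}\big(\overline{(p_3-p_1)}\,(p_4-p_2)\big).
\end{align*}
The labeled inscribed rectangles are exactly the solutions of $F=0$, $h>0$, and $h$ is their area.

\subsection{The Graph of Rectangles}

\begin{lemma}
\label{graph}
$G$ is a finite graph, with piecewise smooth edges, from which some vertices of valence $1$ have been removed. We call these the {\rm ends} of $G$. At each end the rectangles collapse to a chord of positive length.
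\end{lemma}

\startproof
Partition $P$ into vertices and open edges, and $P^4$ into the product cells. In each cell the equation $p_1+p_3=p_2+p_4$ defines a relatively open convex polytope $Q$. Consider one that meets $\widetilde G$.

If $\dim Q\ge3$ then the $p_j$ lie in four parallel open edges. A rectangle can slide along these, giving $m=\infty$. So $\dim Q\le2$. If $\dim Q=2$ and $F$ vanishes on $Q$, then a small disk in $Q$ embeds in $G$. Applying Lemma \ref{pair} to its concentric circles gives $m=\infty$ again. In the remaining cases the quadratic equation $F=0$ and the polynomial inequality $h>0$ define finitely many points and arcs of lines or conics in $Q$. After subdivision, these pieces form a graph and are permuted by relabeling, so they descend to $G$. Each time an edge tends to a point with $h=0$, we record a separate end.

It remains to see that rectangles cannot shrink to a point. A very small inscribed rectangle would have its vertices on two consecutive edges of $P$, two on each. These edges would contain either opposite sides or the two diagonals. But consecutive edges are not parallel and do not cross.
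\endproof

\subsection{Thin Rectangles}

\begin{lemma}
\label{thin}
Each stable diameter is the limit of an end of $G$ near which $h$ is strictly monotone and $\Phi$ is a local diffeomorphism.
\end{lemma}

\startproof
Rotate so that the diameter runs straight up from a vertex $v$ to a point $w$. Some horizontal line crosses the interiors of both edges at $v$. Let $\ell_1$ and $\ell_2$ be the lines extending the left and the right edge. If $w$ is a vertex, define $\ell_4$ (left) and $\ell_3$ (right) in the same way at $w$. Otherwise let $\ell_3=\ell_4$ be the horizontal line through $w$, which extends an edge.

Let $p_j$ range over $\ell_j$. As $\ell_1$ and $\ell_2$ cross, $\xi=p_2-p_1\in\C$ is an affine coordinate for the pair $(p_1,p_2)$. Hence the equation $p_3-p_4=\xi$, which is the first part of $F=0$, has rank $2$ and defines a plane. On this plane the last coordinate of $F$ is $4g$, where $g$ is the dot product $\xi\cdot(p_4-p_1)$. Put $x={\rm Re}\,\xi$.
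\begin{itemize}
\item If $w$ is a vertex, then $\xi$ is a coordinate on the plane and we have $g=\xi\cdot(w-v)+O(|\xi|^2)$. Near $\xi=0$ we get $dg\neq0$, and $g=0$ is a smooth curve tangent to the real axis.
\item Otherwise $\xi$ is real, $x$ and $y={\rm Re}(p_4-p_1)$ are coordinates on the plane, and $g=xy$. We take the curve $y=0$.
\end{itemize}
Either way we have a smooth curve of zeros of $F$, parametrized by $x$ and passing through $(v,v,w,w)$ at $x=0$. For small $x>0$ the vector $\xi$ is short and points nearly due right, so the $p_j$ lie in open edges of $P$. These rectangles are graceful when the diameter is positive. At such points $dg\ne0$, so $dF$ has rank $3$. Also $h=|w-v|\,x+O(x^2)$ has positive derivative along the curve. Hence $d\Phi$ is invertible.
\endproof

\subsection{A Second End}

We recall the basic properties of the Brouwer degree [{\bf D}, VIII.4]. Let $\Omega$ be an open subset of the oriented torus $P^4$. The integer $\deg(\Phi,\Omega,z)$ is defined and locally constant for $z\notin\Phi(\partial\Omega)$. If $\Phi$ is a local diffeomorphism at every preimage of $z$ in $\Omega$, the degree is the sum of the signs of the Jacobians there.

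\begin{lemma}
\label{second}
The component $K$ of $G$ containing an end from Lemma \ref{thin} has another end.
\end{lemma}

\startproof
Suppose not. Then $K$ is compact away from the given end. So for small $t>0$ exactly one rectangle in $K$ has area $t$, and $\Phi$ is a local diffeomorphism at its four labelings.

Let $J$ be the ray $\{0\}\times[t,\infty)$. The labelings of members of $K$ form an open and closed subset of the compact set $\Phi^{-1}(J)$. Choose a neighborhood $\Omega$ of this subset whose closure misses the rest of $\Phi^{-1}(J)$. Then $\Phi(\partial\Omega)$ misses $J$, so the degree is constant along $J$. It is $0$, because $\Phi$ is bounded.

On the other hand, the cyclic shift of the labels reverses the orientation of $P^4$. It also replaces $(F,h)$ by $(-F,h)$, which reverses the orientation of $\R^4$. So the four preimages of $(0,t)$ have the same sign, and the degree is $\pm4$. This is a contradiction.
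\endproof

\subsection{The Count}
\label{count}

Let $E$ be the set of ends of $G$ that share their component with another end. By Lemmas \ref{thin} and \ref{second}, there are at least as many of these as there are stable diameters. So the next lemma proves Theorem \ref{main}.

\begin{lemma}
\label{spider}
$m\ge\frac12|E|-1$.
\end{lemma}

\startproof
Let $T$ be a minimal subgraph of $G$ in which each member of $E$ is joined to another. By minimality, $T$ is a forest whose leaves are the members of $E$. No tree in $T$ has two branch points, since we could delete an edge between them and keep at least two leaves on each side. Thus each tree consists of a {\it center\/} and $k\ge2$ disjoint {\it legs\/} running from the center to ends. (If $k=2$, any interior point serves as the center.) The center is not part of any leg.

From each congruence class represented in $T$ select one member in $T$, taking a center whenever possible, and {\it mark\/} the other members in $T$. There are at most $m$ marks. No two unmarked rectangles in $T$ are congruent, and an unmarked rectangle on a leg is not congruent to any center.

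Consider a tree with $k$ legs, and label its rectangles continuously. Suppose three legs carry no marks. The shape curves of two of them finish on the same axis. These two legs and the center form a null arc with no congruent pair, contrary to Lemma \ref{pair}. So at least $k-2$ legs carry marks.

If the tree has only $k-2$ marks in all, then its center and two of its legs form a proper arc with no marks. By Lemma \ref{pair}, this happens for at most one tree. Summing over the trees,
$$m\ \ge\ \sum(k-1)-1\ \ge\ \sum\frac k2-1\ =\ \frac{|E|}2-1.$$
This completes the proof.
\endproof

\noindent
{\bf Proof of Corollary \ref{cor}:}
If every positive diameter is stable, apply Theorem \ref{main}. Otherwise some positive diameter is neither stable nor tricky. One of its endpoints is interior to an edge perpendicular to it, and the other endpoint also lies on an edge perpendicular to it. A thin graceful rectangle can slide along these two edges, so $m_+=\infty$.
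\endproof

\noindent
{\bf Remark:} For the generic polygons of [{\bf S1}], it is part of the hypothesis that every positive diameter, stable or not, is an end of an arc component. Lemma \ref{spider} then gives $m_+\ge\frac12\Delta_+-1$ directly.

\section{A Sharp Example}
\label{example}

Nothing above depends on this section. We exhibit an open set of quadrilaterals with $m=1$ and $\Delta_+^s=4$. The one coincidence is not between squares. So the literal definition in [{\bf S1}] gives $M=2$, while $2(\Delta_+-2)\ge4$.

Take $(a,b,c)$ close to $(0.1,0.2,0.2)$ and $\epsilon>0$ small. Let
$$A=(0,0),\qquad B=(1,-a),\qquad C=(1,\epsilon),$$
and choose $D\approx(0.5,0.1)$ so that $AD$ has slope $b$ and $CD$ has slope $-c$. The four parameters are local coordinates for quadrilaterals up to similarity. The convex quadrilateral $ABCD$ has four evident positive stable diameters: $AB$, $AC$, and the perpendiculars from $A$ to $BC$ and from $D$ to $AB$. By Theorem \ref{main} it suffices to show that $m\le1$.

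An inscribed rectangle has either a side in an edge or one vertex in each open edge. It cannot have a side in $CD$ or $DA$. The perpendicular strip over either of these edges meets the rest of the polygon only in $AB$, which is parallel to neither. This leaves three families.

\medskip\noindent
{\bf 1. A side in $AB$.} There is at most one rectangle of each height. As the height grows, the width drops at a rate of at least $\cot\angle DAB>1$. So the perimeters are all different. The heights are less than $0.2$, and the rectangles of height $O(\epsilon)$ have width $\sqrt{1+a^2}+O(\epsilon)$. The rectangles in the next two families have sides $S=O(\epsilon)$ and $L=1+O(\epsilon)$, so the present family takes part in no coincidence.

\medskip\noindent
{\bf 2. A side in $BC$.} The other two vertices are $(t,bt)$ and $(t,-at)$, where $0<t\le\epsilon/b$. The sides are $S=(a+b)t$ and $L=1-t$. No two of these rectangles are congruent, and on all of them the quantity
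$$\psi=L+\frac{S}{a+b}-1$$
vanishes.

\medskip\noindent
{\bf 3. One vertex in each open edge.} Write the vertices on $DA$ and $AB$ as $(t,bt)$ and $(t+x,-a(t+x))$. Their difference is $(-x,y)$, where $y=(a+b)t+ax$. The vertex on $CD$ is then $(1-x,\epsilon+cx)$, so $x>0$. The right angle condition reads
$$x\,(1-t-x-cy)=y\,(\epsilon-bt).$$
The side joining $DA$ to $CD$ has slope $x/y\le b$. Since $t<0.55$ and $0<y<0.25$, we get $1-t-x-cy>0.3$. Hence $x=O(\epsilon)$ and $t=\epsilon\tau/b$ with $0<\tau<1$. By the implicit function theorem, $x$ is a smooth function of $\epsilon$ and $\tau\in[0,1]$, as is $x/y=(\epsilon-bt)/(1-t-x-cy)$. Expanding, we find
\begin{align*}
x&=\tfrac{a+b}{b}\,\epsilon^2\tau(1-\tau)+O(\epsilon^3),\\
S&=(a+b)t+ax+O(\epsilon^3),\\
L&=1-t-x+\tfrac12\epsilon^2(1-\tau)^2+O(\epsilon^3),\\
\psi&=\tfrac12\epsilon^2(1-\tau)(1-3\tau)+O(\epsilon^3).
\end{align*}
The error terms are $\epsilon^3$ times smooth functions, so we may differentiate them in $\tau$. Thus $S$ increases with $\tau$, and no two members of this family are congruent. Also $\psi$ has at most two zeros in $[0,1]$. One of them is exactly $\tau=1$, where $x=0$ and the family joins Family 2. So at most one member of Family 3 is congruent to a member of Family 2, and $m\le1$.

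\section{References}

\noindent
[{\bf D}] A. Dold, {\it Lectures on Algebraic Topology\/}, Springer (1972)

\medskip\noindent
[{\bf GL}] J. E. Greene and A. Lobb, {\it The rectangular peg problem\/}, Annals of Mathematics {\bf 194} (2021)

\medskip\noindent
[{\bf M}] B. Matschke, {\it A survey on the square peg problem\/}, Notices of the A.M.S. {\bf 61} (2014), 346--352

\medskip\noindent
[{\bf R}] P. H. Rabinowitz, {\it Some global results for nonlinear eigenvalue problems\/}, Journal of Functional Analysis {\bf 7} (1971), 487--513

\medskip\noindent
[{\bf S1}] R. E. Schwartz, {\it Rectangle sweepouts and coincidences\/}, arXiv:1809.03070 (2018)

\medskip\noindent
[{\bf S2}] R. E. Schwartz, {\it Inscribed rectangle coincidences\/}, Advances in Geometry {\bf 21} (2021)

\medskip\noindent
[{\bf S3}] R. E. Schwartz, {\it A trichotomy for rectangles inscribed in Jordan loops\/}, arXiv:1804.00740 (2018)

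\medskip\noindent
[{\bf Ta}] T. Tao, {\it An integration approach to the Toeplitz square peg problem\/}, Forum of Mathematics, Sigma {\bf 5} (2017)

\end{document}
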